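\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\coinf}{C_0^\infty}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
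\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Resolvent estimates for Klein-Gordon equations]{Resolvent estimates for Klein-Gordon equations with non-positive energy: a proof without Krein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgescu, G\'erard and H\"afner proved weighted resolvent estimates for the generators of the abstract Klein-Gordon equation
\[
\partial_t^2\phi(t)-2\ii k\partial_t\phi(t)+h\phi(t)=0
\]
when the conserved energy is indefinite. Their proof uses the functional calculus of definitizable operators and a Mourre theory on Krein spaces. We give a short Hilbert space proof, by applying Mourre's differential inequality to the quadratic pencil $h+2zk-z^2$, rescaled to a family of bounded operators. One estimate on the pencil covers both the energy and the charge spaces, and several of the original hypotheses are not needed.
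\end{abstract}
\maketitle

\section{Introduction}

We consider the equation
\begin{equation}\label{kg}
\partial_t^2\phi(t)-2\ii k\partial_t\phi(t)+h\phi(t)=0
\end{equation}
in a Hilbert space $\cH$, with $h$ self-adjoint and $k$ symmetric. The model case is a charged field in an electric potential $v$, where $\cH=L^2(\rr^d)$, $k=v(x)$ and $h=-\Delta+m^2-v^2(x)$. The energy $\|\partial_t\phi\|^2+(\phi|h\phi)$ is conserved. For large $v$ it is indefinite, and the generator of the dynamics may have non-real eigenvalues.

\subsection{Description of the main results}
Depending on the choice of Cauchy data, the generator of \eqref{kg} is
\begin{equation}\label{HK}
H=\mat{0}{1}{h}{2k}\qquad\text{or}\qquad K=\mat{k}{1}{h+k^2}{k},
\end{equation}
acting on the energy space $\cE$, resp.\ the charge space $\cF$. In the model case $\cE=H^1\oplus L^2$ and $\cF=H^{1/2}\oplus H^{-1/2}$. The main result of Georgescu, G\'erard and H\"afner \cite{GGH} is the limiting absorption principle
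\begin{equation}\label{lap}
\sup_{\Re z\in I,\ 0<|\Im z|\le\eps_0}\|\jap{x}^{-\delta}(H-z)^{-1}\jap{x}^{-\delta}\|_{B(\cE)}<\infty,\qquad \delta>\tfrac12,
\end{equation}
together with its analogues for $K$ on $\cF$ and on the homogeneous energy space. Here $I$ is a compact interval avoiding $0$, the thresholds, the eigenvalues and the critical points of $H$.

We prove these estimates in the abstract setting of \cite{GGH}. Our Theorem \ref{main} contains \cite[Thms.\ 9.1, 9.2 and 9.4]{GGH}, and the hypotheses are compared in Remark \ref{compare}. The propagation estimates of \cite{GGH} follow as a corollary. We use the numbering of the arXiv version of \cite{GGH} dated March 2013.

\subsection{Methods}
In \cite{GGH} the generator is viewed as a definitizable operator on a Pontryagin space \cite{La}. A Borel functional calculus is built for it, and a Mourre estimate is obtained through an approximate diagonalization. The resolvent bound then comes from the main theorem of \cite{GGH1}, which extends the energy method of \cite{Ge} to Krein spaces. We know of no other proof in this generality.

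We work instead with the bounded operators
\[
Q(z)=\Lambda^{-1}(h+2zk-z^2)\Lambda^{-1},
\]
where $\Lambda$ is comparable to $\jap{h}^{1/2}$. For real $\lambda$, the operator $Q(\lambda)$ is self-adjoint on $\cH$ whatever the sign of the energy. If $\lambda$ is not an eigenvalue, approximate null vectors of $Q(\lambda)$ tend weakly to zero, so they do not see the compact terms coming from the potential. On such vectors $Q'(\lambda)$ has a sign, and so has the commutator of $Q(\lambda)$ with the conjugate operator. These two signs are all the positivity that a differential inequality requires. The resolvents of $H$ and $K$ are then read off from $Q(z)^{-1}$.

The differential inequality is Mourre's \cite{M}, with weights of order $\delta>\frac12$ as in \cite{PSS,ABG}. It was extended to parameter-dependent dissipative operators in \cite{R,BG}, and applied to the pencil of the damped wave equation in \cite{BR}. In those works the sign of the imaginary part is assumed, whereas here it holds only on approximate null vectors. Testing $Q'(\lambda)$ on such vectors is the classical notion of a spectral point of definite type of an operator function, see \cite{LMM,LLMT}. Our condition (P1) below is a local regularity condition in the spirit of \cite{S,GJ}, and we check it by the familiar device of adding an absorbing term. The expression of the resolvents through the pencil is also used in \cite{GGH}.

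Our contribution is the observation that these tools, applied to $Q(z)$, replace the whole Krein space theory. In the proof of Theorem \ref{main} we use without proof only textbook facts, mainly those listed in Subsect.\ \ref{notations}. In particular no form of Mourre's theorem is assumed.

\subsection{Plan of the paper}
Sect.\ \ref{prep} introduces the operators and the hypotheses. Sect.\ \ref{pencils} proves a resolvent estimate for holomorphic families of bounded operators, and Sect.\ \ref{mourre} shows that it applies to $Q(z)$. The limiting absorption principle is deduced in Sect.\ \ref{seclap}, and the propagation estimates in Sect.\ \ref{secprop}.

\section{Some preparations}\label{prep}

\subsection{Notations}\label{notations}
Scalar products are antilinear in the first variable, and $\jap{t}=(1+t^2)^{1/2}$. A scalar operator acts diagonally on pairs. Let $A$ be self-adjoint on $\cH$. We recall the following from \cite[Chaps.\ 5 and 6]{ABG}.

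\begin{enumerate}
\item[(C1)] An operator $S\in B(\cH)$ is in $C^1(A)$ iff the form $[S,A]$ is bounded on a core of $A$. Then $S$ preserves $\Dom A$. By interpolation and duality it is bounded on $\jap{A}^{s}\cH$ for $|s|\le1$.
\item[(C2)] $C^1(A)$ is a $*$-algebra on which $[\,\cdot\,,A]$ obeys the Leibniz rule. If $S\in C^1(A)$ is invertible, then $S^{-1}\in C^1(A)$ and $[S^{-1},A]=-S^{-1}[S,A]S^{-1}$.
\item[(C3)] $S\in C^2(A)$ iff $S$ and $[S,A]$ are in $C^1(A)$. In that case $[S,\ii A]$ is the derivative in norm of $\ee^{-\ii tA}S\ee^{\ii tA}$ at $t=0$, so it is compact if $S$ is.
\item[(C4)] For a self-adjoint $S\ge0$, possibly unbounded, $S\in C^2(A)$ means that $(S+1)^{-1}\in C^2(A)$. Then $\psi(S)\in C^2(A)$ for all $\psi\in\coinf(\rr)$, the form $[S,A]$ is bounded on $\Dom S$, and $[(S+1)^{-1},A]=-(S+1)^{-1}[S,A](S+1)^{-1}$.
\end{enumerate}

\subsection{Klein-Gordon operators and the quadratic pencil}
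Let $h$ be self-adjoint and $k:\Dom|h|^{1/2}\to\cH$ bounded and symmetric. We fix a self-adjoint operator $b\ge0$ such that
\begin{enumerate}
\item[(H1)] $\Ker h=\{0\}$, $\Dom b=\Dom|h|^{1/2}$, and $c^{-1}|h|\le b^2\le c|h|$ for some $c>0$.
\end{enumerate}
Set $\Lambda=\jap{b}$ and $\cH^s=\Lambda^{-s}\cH$. By interpolation $\cH^s=\jap{h}^{-s/2}\cH$ for $|s|\le1$, and by duality $k$ maps $\cH$ into $\cH^{-1}$. The forms $h$ and $r:=b^2-h$ are bounded by $C\|bu\|\|bv\|$, so
\[
X:=\Lambda^{-1}rb^{-1},\qquad Y:=k\Lambda^{-1}
\]
are bounded on $\cH$. We assume:
\begin{enumerate}
\item[(H2)] $X$ and $Y$ are compact.
\end{enumerate}

Let $b^{-1}\cH$ be the completion of $\cH^1$ for the norm $\|bu\|$. The spaces of Cauchy data are
\[
\cE=\cH^1\oplus\cH\ \subset\ \cF=\cH^{1/2}\oplus\cH^{-1/2}\ \subset\ \cE^*=\cH\oplus\cH^{-1},\qquad \dot\cE=b^{-1}\cH\oplus\cH .
\]
The matrices \eqref{HK} map $\cE$ into $\cE^*$. They define $H$ on $\cE$ and $K$ on $\cF$, with domains $\{f\in\cE:Hf\in\cE\}$ and $\{f\in\cE:Kf\in\cF\}$. The first matrix also defines an operator $\dot H$ on $\dot\cE$, whose domain consists of the $f\in b^{-1}\cH\oplus\cH^1$ with $hf_0\in\cH$. As in \cite{GGH} we set
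\[
L=U\dot HU^{-1},\qquad U=\frac1{\sqrt2}\mat{b}{1}{b}{-1}:\dot\cE\to\cH\oplus\cH .
\]

Finally let $p(z)=h+2zk-z^2\in B(\cH^1,\cH^{-1})$ and
\begin{equation}\label{Q}
\begin{aligned}
Q(z)&:=\Lambda^{-1}p(z)\Lambda^{-1}=1-(1+z^2)\Lambda^{-2}+V(z),\\
V(z)&:=2z\Lambda^{-1}Y-Xb\Lambda^{-1}.
\end{aligned}
\end{equation}
This is a polynomial with values in $B(\cH)$. It satisfies $Q(z)^*=Q(\bar z)$, and $V(z)$ is compact.

\begin{lemma}\label{resolvents}
Let $z\ne0$. If $Q(z)$ is not injective, then $z\in\sigma_{\rm p}(H)$. If $Q(z)$ is invertible, then $z\in\rho(H)\cap\rho(K)\cap\rho(\dot H)$ and the following hold.
\begin{enumerate}
\item For $(T,j)=(H,0)$ or $(K,1)$, the vector $f=(T-z)^{-1}g$ is given by
\begin{equation}\label{resT}
\begin{gathered}
f_0=\Lambda^{-1}u,\qquad f_1=g_0+(z\Lambda^{-1}-jY)u,\\
u=Q(z)^{-1}\big(\Lambda^{-1}g_1+(z\Lambda^{-1}-(2-j)Y^*)g_0\big).
\end{gathered}
\end{equation}
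\item The vector $f=(\dot H-z)^{-1}g$ is given by
\begin{equation}\label{resdot}
\begin{gathered}
bf_0=z^{-1}(b\Lambda^{-1}u-bg_0),\qquad f_1=\Lambda^{-1}u,\\
u=Q(z)^{-1}\big((b\Lambda^{-1}-X)bg_0+z\Lambda^{-1}g_1\big).
\end{gathered}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q(z)u=0$, then $(\Lambda^{-1}u,z\Lambda^{-1}u)\in\Ker(H-z)$. For $f\in\cE$, the system $(T-z)f=g$ is equivalent to
\[
f_1=g_0+(z-jk)f_0,\qquad p(z)f_0=g_1+(z-(2-j)k)g_0 .
\]
For $f\in b^{-1}\cH\oplus\cH^1$, the system $(\dot H-z)f=g$ is equivalent to
\[
f_0=z^{-1}(f_1-g_0),\qquad p(z)f_1=hg_0+zg_1 .
\]
If $Q(z)$ is invertible, these have the unique solutions \eqref{resT} and \eqref{resdot}, which depend continuously on $g$. In each case $f$ is in the domain of the operator, because the matrix sends it to $g+zf$.
\end{proof}

\subsection{Scalar conjugate operators}
Let $a$ be a self-adjoint operator on $\cH$ such that
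\begin{enumerate}
\item[(H3)] $b^2\in C^2(a)$.
\end{enumerate}
A real number belongs to the set $\tau(b^2)$ of \emph{thresholds} unless it lies in a bounded open interval $J$ such that
\begin{equation}\label{scalarmourre}
\one_J(b^2)[b^2,\ii a]\one_J(b^2)\ge c_0\one_J(b^2)+R_0,\qquad c_0>0,\quad R_0\text{ compact}.
\end{equation}
In operator formulas we abbreviate $\chi(b^2)$ to $\chi$, and likewise for other functions. For real $\chi\in\coinf(\rr)$, let $a_\chi$ be the closure of $\chi a\chi$ on $\Dom a$.

\begin{lemma}\label{cutoffs}
Assume {\rm(H3)} and let $\chi\in\coinf(\rr)$ be real.
\begin{enumerate}
\item $a_\chi$ is self-adjoint, and $\Dom a_\chi=\{u:\chi^2u\in\Dom a\}$.
\item Let $\varphi,\psi$ be bounded Borel functions with $\varphi\chi=\psi\chi$ on $\sigma(b^2)$ and $\psi(b^2)\in C^1(a)$. Then $\varphi(b^2)\in C^1(a_\chi)$ and $[\varphi,a_\chi]=\chi[\psi,a]\chi$.
\item Let $\theta_1,\theta_2\in\coinf(\rr)$ be real, with $\chi=1$ on their supports, and let $S\in B(\cH)$. Then $\theta_1S\theta_2$ is in $C^1(a)$ iff it is in $C^1(a_\chi)$, and the two commutators differ by at most $C\|S\|$ in norm.
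\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\Dom a$ the symmetric operator $\chi a\chi$ equals $\chi^2a$ plus a bounded operator. So its adjoint is $a\chi^2$ plus a bounded operator. If $\chi^2u\in\Dom a$ and $J_n=(1+\ii a/n)^{-1}$, then
\[
a\chi^2J_nu=J_na\chi^2u-(1-J_n)[\chi^2,a]J_nu\longrightarrow a\chi^2u .
\]
Hence $\Dom a$ is a core for the adjoint.

(2) The identity holds between forms on the core $\Dom a$.

(3) On $\Dom a$ we have $\theta_j(a_\chi-a)=\theta_ja(\chi-1)=[\theta_j,a](\chi-1)$, which is bounded.
\end{proof}

From now on we fix a compact interval $I\subset\rr$ such that, with $I^2=\{\lambda^2:\lambda\in I\}$,
\begin{equation}\label{I}
0\notin I,\qquad I^2\cap\tau(b^2)=\emptyset,\qquad I\cap\sigma_{\rm p}(H)=\emptyset .
\end{equation}
A real $\chi\in\coinf(\rr)$ is \emph{admissible} if $\chi=1$ on $I^2$ and if, in the massless case $0\in\sigma(b)$, also $0\notin\supp\chi$. We assume:
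\begin{enumerate}
\item[(H4)] $X,Y\in C^2(a_\chi)$ for each admissible $\chi$.
\end{enumerate}
For admissible $\chi$, the functions $(1+t)^{-1/2}$ and $t^{1/2}(1+t)^{-1/2}$ are smooth near $\supp\chi\cap\sigma(b^2)$. So Lemma \ref{cutoffs} (2), (H3) and (C4) show that each $Z\in\{\Lambda^{-1},\Lambda^{-2},b\Lambda^{-1}\}$ is in $C^1(a_\chi)$, with
\begin{equation}\label{Z}
[Z,a_\chi]=\chi[\psi,a]\chi\qquad\text{for some }\psi\text{ such that }\psi(b^2)\in C^2(a).
\end{equation}
For $Z=\Lambda^{-2}$ we take $\psi(b^2)=\Lambda^{-2}$. In particular $Q(z)\in C^1(a_\chi)$.

\section{Resolvent estimates for operator pencils}\label{pencils}

In this section $A$ is any self-adjoint operator on $\cH$, $D$ is an open disc centered at $\lambda\in\rr$, and $Q:D\to B(\cH)$ is any holomorphic function with $Q(z)^*=Q(\bar z)$. A \emph{Weyl sequence} is a sequence of unit vectors $u_n$ such that $Q(\lambda)u_n\to0$. We assume:
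\begin{enumerate}
\item[(P1)] For $z\in D$ we have $Q(z)\in C^1(A)$ and
\[
[Q(z),\ii A]=M(z)+N_1(z)Q(z)+Q(z)N_2(z),\qquad M(z)\in C^1(A).
\]
Here $M$, $[M,A]$, $N_1$, $N_2$ are bounded functions from $D$ to $B(\cH)$, and $M$ is norm continuous at $\lambda$.
\item[(P2)] There is a sign $\sigma=\pm1$ such that every Weyl sequence satisfies
\[
\liminf_n\,(u_n|[Q(\lambda),\ii A]u_n)>0,\qquad \liminf_n\,\sigma(u_n|Q'(\lambda)u_n)>0 .
\]
\end{enumerate}

\begin{theorem}\label{abstract}
Assume {\rm(P1)}, {\rm(P2)}. There is $\rho>0$ such that $Q(z)$ is invertible for $|z-\lambda|<\rho$, $\Im z\ne0$. On this set $|\Im z|\,\|Q(z)^{-1}\|$ is bounded, and so is $\|\jap{A}^{-\delta}Q(z)^{-1}\jap{A}^{-\delta}\|$ for each $\delta>\frac12$.
\end{theorem}

\begin{proof}
We may assume $\delta\le1$ and, taking adjoints if necessary, $\mu:=\sigma\Im z>0$. For $\eps\ge0$ set $Q_\eps(z)=Q(z)+\ii\eps M(z)$. Constants will not depend on $z$ or $\eps$.

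\emph{Step 1: the quadratic estimate.} We claim that there are $0<\rho\le1$ and $C$ such that, for $|z-\lambda|<\rho$, $0\le\eps\le\rho$ and $S\in\{Q_\eps(z),Q_\eps(z)^*\}$,
\begin{equation}\label{quad}
\|u\|^2\le C\big((\mu+\eps)^{-1}|(u|Su)|+\|Su\|^2\big),\qquad u\in\cH .
\end{equation}
If not, there are $z_n\to\lambda$, $\eps_n\to0$, corresponding operators $S_n$ and unit vectors $u_n$ with
\[
S_nu_n\to0,\qquad (u_n|S_nu_n)=o(\mu_n+\eps_n).
\]
Since $S_n\to Q(\lambda)$ in norm, $(u_n)$ is a Weyl sequence. So (P1) gives $(u_n|M(\lambda)u_n)=(u_n|[Q(\lambda),\ii A]u_n)+o(1)$. Expanding $Q$ at $\Re z_n$, where $Q$ and $Q'$ are self-adjoint, we get
\begin{align*}
|(u_n|S_nu_n)|&\ge\Im(u_n|Q_{\eps_n}(z_n)u_n)\\
&=\mu_n\,\sigma(u_n|Q'(\lambda)u_n)+\eps_n(u_n|[Q(\lambda),\ii A]u_n)+o(\mu_n+\eps_n).
\end{align*}
This contradicts (P2), so \eqref{quad} holds.

Taking $\rho$ smaller than the radius of $D$, we have $\|S\|\le C$, and \eqref{quad} gives $\|u\|\le C(\mu+\eps)^{-1}\|Su\|$. Hence $G_\eps:=Q_\eps(z)^{-1}$ exists and
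\begin{equation}\label{G}
\|G_\eps\|\le C(\mu+\eps)^{-1}.
\end{equation}
For $\eps=0$ this is the first bound of the theorem.

\emph{Step 2: the derivative of $G_\eps$.} Substituting $Q=Q_\eps-\ii\eps M$ in (P1) yields
\[
[Q_\eps,\ii A]=M+N_1Q_\eps+Q_\eps N_2-\eps R,\qquad R:=[M,A]+\ii(N_1M+MN_2),
\]
and $\|R\|\le C$. We multiply by $G_\eps$ on both sides and use $G_\eps[Q_\eps,A]G_\eps=[A,G_\eps]$. This gives
\begin{equation}\label{dG}
\partial_\eps G_\eps=-\ii G_\eps MG_\eps=[A,G_\eps]+\ii(G_\eps N_1+N_2G_\eps)-\ii\eps\,G_\eps RG_\eps .
\end{equation}

\emph{Step 3: the differential inequality.} For $0<\eps\le\rho$ let
\[
W_\eps=\jap{A}^{-\delta}(1+\eps|A|)^{-1},\qquad F_\eps=W_\eps G_\eps W_\eps .
\]
Since $|t|^{1-\delta}\le\eps^{\delta-1}(1+\eps|t|)$, the norms of $W_\eps$, $AW_\eps$ and $\partial_\eps W_\eps$ are at most $\eps^{\delta-1}$. Applying \eqref{quad} to $u=G_\eps W_\eps f$ and to $u=G_\eps^*W_\eps f$, we obtain
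\[
\gamma_\eps:=\|G_\eps W_\eps\|+\|W_\eps G_\eps\|\le C\eps^{-1/2}(1+\|F_\eps\|)^{1/2}.
\]
With \eqref{dG} it follows that
\[
\|\partial_\eps F_\eps\|\le C\big(\eps^{\delta-1}\gamma_\eps+\eps\gamma_\eps^2\big)\le C\eps^{\delta-3/2}(1+\|F_\eps\|).
\]
The function $\eps^{\delta-3/2}$ is integrable at $0$, and $\|F_\rho\|\le C/\rho$ by \eqref{G}. So Gronwall's lemma bounds $\|F_\eps\|$ uniformly in $z$ and $\eps$. For fixed $z$, $F_\eps$ tends strongly to $\jap{A}^{-\delta}Q(z)^{-1}\jap{A}^{-\delta}$ as $\eps\to0$, which proves the second bound.
\end{proof}

\section{Mourre estimate for the Klein-Gordon pencil}\label{mourre}

We return to the pencil \eqref{Q}.

\begin{proposition}\label{pencil}
Assume {\rm(H1)--(H4)} and \eqref{I}, and let $\chi$ be admissible. There is $\eps_0>0$ such that $Q(z)$ is invertible on
\[
\Omega:=\{z:\Re z\in I,\ 0<|\Im z|\le\eps_0\}.
\]
On $\Omega$ the function $|\Im z|\,\|Q(z)^{-1}\|$ is bounded, and so is $\|\jap{a_\chi}^{-\delta}Q(z)^{-1}\jap{a_\chi}^{-\delta}\|$ for each $\delta>\frac12$.
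\end{proposition}

\begin{proof}
Choose smooth functions $\theta,\chi_0,\chi_1\ge0$ with compact support in $\{t>0:\chi(t)\ne0\}$, such that
\[
\theta=1\text{ on }I^2,\qquad \chi_0=1\text{ on }\supp\theta,\qquad \chi_1=1\text{ on }\supp\chi_0 .
\]
They are admissible. Set $A=a_{\chi_0}$. Since $\chi_0^2/\chi^2\in\coinf(\rr)$, Lemma \ref{cutoffs} (1) gives $\Dom a_\chi\subset\Dom A$. By interpolation $\jap{A}^\delta\jap{a_\chi}^{-\delta}$ is bounded for $0\le\delta\le1$, so it is enough to prove the estimate with $A$ in place of $a_\chi$. By Theorem \ref{abstract} and the compactness of $I$, it suffices to check (P1) and (P2) at each $\lambda\in I$. Note that $Q(\lambda)$ is self-adjoint, and injective by Lemma \ref{resolvents}.

\emph{Proof of} (P2). Let $(u_n)$ be a Weyl sequence. The range of $Q(\lambda)$ is dense, so $u_n\to0$ weakly, and every compact operator sends $(u_n)$ to a null sequence. By \eqref{Q} we get $(b^2-\lambda^2)\Lambda^{-2}u_n\to0$. The spectral theorem then gives
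\begin{equation}\label{shell}
\varphi(b^2)u_n-\varphi(\lambda^2)u_n\to0
\end{equation}
for every bounded Borel function $\varphi$ that is continuous at $\lambda^2$. As $Q'(\lambda)=-2\lambda\Lambda^{-2}+2\Lambda^{-1}Y$, we find
\[
(u_n|Q'(\lambda)u_n)\longrightarrow-2\lambda(1+\lambda^2)^{-1}\ne0 .
\]
Next, $[V(\lambda),A]$ is compact by (H2), (H4), (C3) and the Leibniz rule. So by \eqref{Z} and (C4), up to a compact operator, $[Q(\lambda),\ii A]$ equals
\[
(1+\lambda^2)\,\chi_0\Lambda^{-2}[b^2,\ii a]\Lambda^{-2}\chi_0 .
\]
Take $J\ni\lambda^2$ as in \eqref{scalarmourre}. By \eqref{shell}, $\chi_0u_n-(1+\lambda^2)^{-1}\Lambda^2\one_J(b^2)u_n\to0$. Since $\Lambda^{-2}[b^2,\ii a]\Lambda^{-2}$ is bounded, we conclude that
\[
(1+\lambda^2)(u_n|[Q(\lambda),\ii A]u_n)=(u_n|\one_J(b^2)[b^2,\ii a]\one_J(b^2)u_n)+o(1)\ge c_0+o(1).
\]

\emph{Proof of} (P1). Set $P(z)=Q(z)+\ii\theta$. Then $P(\lambda)$ is a compact perturbation of the invertible operator $(b^2-\lambda^2)\Lambda^{-2}+\ii\theta$. It is also injective. Indeed $P(\lambda)u=0$ implies $(u|\theta u)=\Im(u|P(\lambda)u)=0$, hence $\theta u=0$ and $Q(\lambda)u=0$. So $P(z)$ has a uniformly bounded inverse on a small disc $D$ around $\lambda$. On $D$ we define
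\[
M:=-\theta P^{-1}[Q,\ii A]P^{-1}\theta=(1-QP^{-1})\,[Q,\ii A]\,(1-P^{-1}Q).
\]
The identity in (P1) then holds with
\[
N_1=\ii\theta P^{-1}[Q,\ii A]P^{-1},\qquad N_2=P^{-1}[Q,\ii A].
\]
The functions $M$, $N_1$, $N_2$ are bounded and norm continuous on $D$.

It remains to bound $[M,A]$. Let $\cA=C^1(a_{\chi_0})\cap C^1(a_{\chi_1})$, normed by the sum of the norms of an operator and of its two commutators. By (C2), $P(z)^{-1}$ is bounded in $\cA$ for $z\in D$. By \eqref{Q} and the Leibniz rule, $M$ is therefore a finite sum of terms
\[
\theta S[Z,A]S'\theta,\qquad Z\in\{X,Y,\Lambda^{-1},\Lambda^{-2},b\Lambda^{-1}\},
\]
with $S,S'$ bounded in $\cA$. If $Z=X$ or $Y$, such a term is in $C^1(A)$ by (H4). Otherwise \eqref{Z} shows that it equals
\[
(\theta S\chi_0)\,[\psi,a]\,(\chi_0S'\theta),\qquad [\psi,a]\in C^1(a).
\]
The outer factors are in $C^1(a_{\chi_1})$, hence in $C^1(a)$ by Lemma \ref{cutoffs} (3). So the product is in $C^1(a)$. It begins and ends with $\theta$, so Lemma \ref{cutoffs} (3) applied to $\chi_0$ shows that it is in $C^1(A)$. All these bounds are uniform on $D$.
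\end{proof}

\section{Limiting absorption principle}\label{seclap}

Fix an admissible $\chi$. A \emph{reference weight} is a self-adjoint operator $\jap{x}\ge1$ on $\cH$ such that
\begin{enumerate}
\item[(H5)] $\jap{a_\chi}\jap{x}^{-1}\in B(\cH)$, and $[\Lambda,\jap{x}^{-\delta}]\jap{x}^{\delta}\in B(\cH)$ for $0\le\delta\le1$.
\end{enumerate}
The second condition means that the form $[\Lambda,\jap{x}^{-\delta}]$ on $\cH^1$ equals $C_\delta\jap{x}^{-\delta}$ for a bounded operator $C_\delta$. It implies that $\jap{x}^{-\delta}$ is bounded on $\cH^1$. By duality, interpolation and taking powers, $\jap{x}^{-\delta}$ is bounded on $\cH^s$ for all $|s|\le1$ and $\delta\ge0$.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)}. Let $I$ be a compact interval satisfying \eqref{I}, and let $\chi$ be admissible. There is $\eps_0>0$ such that $\Omega=\{z:\Re z\in I,\ 0<|\Im z|\le\eps_0\}$ lies in the resolvent sets of $L$, $H$ and $K$, and for all $\delta>\frac12$
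\begin{equation}\label{lapL}
\sup_{z\in\Omega}\|\jap{a_\chi}^{-\delta}(L-z)^{-1}\jap{a_\chi}^{-\delta}\|_{B(\cH\oplus\cH)}<\infty .
\end{equation}
If {\rm(H5)} also holds, then
\begin{align}
\sup_{z\in\Omega}\|\jap{x}^{-\delta}(H-z)^{-1}\jap{x}^{-\delta}\|_{B(\cE)}&<\infty,\label{lapH}\\
\sup_{z\in\Omega}\|\jap{x}^{-\delta}(K-z)^{-1}\jap{x}^{-\delta}\|_{B(\cF)}&<\infty.\label{lapK}
\end{align}
\end{theorem}

\begin{proof}
Take $\eps_0$ from Proposition \ref{pencil}. The statement on resolvent sets follows from Lemma \ref{resolvents}. We may assume $\delta\le1$. Let $\cG=\jap{a_\chi}^{-\delta}\cH$, so that $\cG\subset\cH\subset\cG^*$ and $Q(z)^{-1}:\cG\to\cG^*$ is uniformly bounded on $\Omega$. By (C1), the operators $\Lambda^{-1}$, $b\Lambda^{-1}$, $X$, $Y$, $Y^*$ are bounded on $\cG$ and on $\cG^*$.

Formula \eqref{resdot} now gives, for $f=(\dot H-z)^{-1}g$,
\[
\|bf_0\|_{\cG^*}+\|f_1\|_{\cG^*}\le C\big(\|bg_0\|_{\cG}+\|g_1\|_{\cG}\big).
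\]
Since $Uf=2^{-1/2}(bf_0+f_1,\,bf_0-f_1)$, this is \eqref{lapL}.

Assume (H5) and set $w=\jap{x}^{-\delta}$. By interpolation $w\in B(\cH,\cG)$, and by duality $w\in B(\cG^*,\cH)$. Hence
\[
\tilde w:=\Lambda w\Lambda^{-1}=w+C_\delta w\Lambda^{-1}\in B(\cG^*,\cH),\qquad \tilde w^*\in B(\cH,\cG),
\]
and $\Lambda^{-1}w=\tilde w^*\Lambda^{-1}$. Let $T=H$ or $K$, let $f=(T-z)^{-1}wg$, and let $u$ be given by \eqref{resT} with $wg$ in place of $g$. Then
\[
\|u\|_{\cG^*}\le C\big(\|\tilde w^*\Lambda^{-1}g_1\|_{\cG}+\|wg_0\|_{\cG}\big)\le C\|g\|_{\cE^*},
\]
while
\[
\|\Lambda wf_0\|=\|\tilde wu\|\le C\|u\|_{\cG^*},\qquad \|wf_1\|\le\|g_0\|+C\|u\|_{\cG^*}.
\]
Therefore $\|w(T-z)^{-1}wg\|_{\cE}\le C\|g\|_{\cE^*}$ uniformly on $\Omega$. As $\cE\subset\cF\subset\cE^*$, this proves both \eqref{lapH} and \eqref{lapK}.
\end{proof}

\begin{remark}\label{compare}
The estimates \eqref{lapL}, \eqref{lapH} and \eqref{lapK} are Theorems 9.1, 9.2 and 9.4 of \cite{GGH}. The hypotheses of those theorems imply ours, as follows.
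\begin{itemize}
\item (E1) and (A1) are (H1).
\item (A3) gives (H2), because $X=(b\Lambda^{-1})(b^{-1}rb^{-1})$.
\item (M1) is (H3), and (M3) gives (H5).
\item (M2), which is imposed there before the cutoff is chosen, contains (H4). For a single cutoff see Remark \ref{onecutoff}.
\item The conditions on $I$ give \eqref{I}, because $\sigma_{\rm p}(H)\subset\sigma_{\rm p}(L)$.
\end{itemize}
We do not use the finiteness of the negative spectrum of $h$ (E2), the bound on $k|h|^{-1/2}$ (E3), the compactness and regularity of $b^{-1}rb^{-1}$, condition (M4), or any assumption on critical points.
\end{remark}

\begin{remark}\label{onecutoff}
It is stated and used in \cite[Subsect.\ 8.1]{GGH} that $b^2\in C^2(a_\chi)$. If this property is assumed for the given $\chi$, then (H4) is needed for that $\chi$ only, and the proof above becomes shorter. Indeed, (C4) and Lemma \ref{cutoffs} (2) then give $Q(z)\in C^2(a_\chi)$. So (P1) holds with $A=a_\chi$, $M=[Q,\ii A]$ and $N_1=N_2=0$, and the proof of (P2) is unchanged.

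We have avoided this property because it does not follow from (H3) alone. On $L^2(\rr;\cc^2)$ take
\[
b^2=\mat{e(t)}{0}{0}{e(t)+1},\quad e(t)=2+\tanh t,\qquad a=-\ii\partial_t+\mat0110 .
\]
Then (H3) holds. But the off-diagonal entries of $[[b^2,a_\chi],a_\chi]$ are first order differential operators with leading coefficient $\pm\ii\chi(e)\chi(e+1)\big(\chi(e)^2-\chi(e+1)^2\big)$, so they are unbounded in general. This is the only reason for the terms $N_1$, $N_2$ in (P1).
\end{remark}

\section{Propagation estimates}\label{secprop}

We close by recovering \cite[Prop.\ 11.3]{GGH}, by the usual Fourier argument. Let $(T,\cX)$ be $(H,\cE)$ or $(K,\cF)$, and write $R(z)=(T-z)^{-1}$. By Proposition \ref{pencil} and \eqref{resT}, $\|R(z)\|\le C|\Im z|^{-1}$ on $\Omega$. So for $\varphi\in\coinf(\rr)$ supported in $I$, the operator $\varphi(T)$ is defined by the Helffer--Sj\"ostrand formula
\[
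\varphi(T)=\frac1\pi\int_{\cc}\bar\partial\tilde\varphi(z)\,R(z)\,d\Re z\,d\Im z,
\]
where $\tilde\varphi$ is an almost analytic extension of $\varphi$ supported in $\overline\Omega$.

\begin{corollary}
Assume {\rm(H1)--(H5)} and \eqref{I}. Assume also that $\ii T$ generates a $C_0$-group on $\cX$, as it does in the setting of \cite[Sect.\ 10]{GGH}. Then for $\delta>\frac12$ and $\varphi$ as above,
\[
\int_\rr\|\jap{x}^{-\delta}\ee^{\ii tT}\varphi(T)\jap{x}^{-\delta}f\|_{\cX}^2\,dt\le C\|f\|_{\cX}^2,\qquad f\in\cX .
\]
\end{corollary}

\begin{proof}
Let $w=\jap{x}^{-\delta}$ and $\varphi_t(\lambda)=\ee^{\ii t\lambda}\varphi(\lambda)$, with extension $\ee^{\ii tz}\tilde\varphi(z)$. The formula above and $TR(z)=1+zR(z)$ give $\partial_t\varphi_t(T)=\ii T\varphi_t(T)$. Hence $\varphi_t(T)=\ee^{\ii tT}\varphi(T)$. By Green's formula and the boundedness of $wR(z)w$ on $\Omega$,
\[
w\varphi_t(T)wf=\lim_{\mu\downarrow0}\frac1{2\pi\ii}\int\ee^{\ii t\lambda}\varphi(\lambda)\,w\big(R(\lambda+\ii\mu)-R(\lambda-\ii\mu)\big)wf\,d\lambda .
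\]
By Theorem \ref{main}, the integrand has norm at most $C|\varphi(\lambda)|\,\|f\|_{\cX}$. Plancherel's theorem and Fatou's lemma give the result.
\end{proof}

\end{document}
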